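# A short proof of the Röckner–Zhao theorem on SDEs with critical drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner and Zhao proved weak existence, and uniqueness among solutions satisfying Krylov's estimate, for two classes of critical time-dependent drifts. We give one elementary proof of both cases at full strength. Hölder continuity for the Kolmogorov equation comes from Girsanov's theorem on a time interval $[r^2,2r^2]$. Duhamel's formula and Cauchy–Schwarz then give a pointwise gradient bound, which implies uniqueness. No De Giorgi or Moser iteration, maximal regularity or singular integral estimate is used.

## 1. Introduction

### The theorem

Let $d\ge3$, $T>0$, and let $b:[0,T]\times\mathbb R^d\to\mathbb R^d$ be Borel. We consider
$$X_t=x+\int_0^t b(s,X_s)\,ds+\sqrt2\,W_t,\qquad 0\le t\le T. \tag{1}$$
A weak solution is a continuous adapted process $X$ and an $(\mathcal F_t)$-Brownian motion $W$ on some filtered probability space, such that almost surely the integral converges absolutely and (1) holds.

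Functions on $[0,T]\times\mathbb R^d$ are extended by zero to $\mathbb R^{1+d}$. We use the uniformly local norms
$$\|f\|_{p,q}=\sup_y\|f\|_{L^q(\mathbb R;L^p(B_1(y)))},\qquad \|f\|_*=\sup_y\|f\|_{L^\infty(\mathbb R;L^{d,\infty}(B_1(y)))},$$
where $L^{d,\infty}$ is weak $L^d$. These are equivalent to the norms of $\widetilde{\mathbb L}^p_q$ and $\widetilde{\mathbb L}^{d,\infty}_\infty$ in [RZ], which use smooth cutoffs.

Call $(p,q)\in(1,\infty)^2$ *admissible* if $d/p+2/q<2$. The occupation measure $\mu_X$ of a process $X$ is defined by $\int f\,d\mu_X=E\int_0^Tf(t,X_t)\,dt$. *Krylov's estimate* is the statement
$$\int f\,d\mu_X\le C_{p,q}\|f\|_{p,q}\quad\text{for all Borel } f\ge0\text{ and all admissible }(p,q). \tag{K}$$
The constants may depend on $X$.

**Theorem** ([RZ, Theorem 1.1]). *There is $\varepsilon=\varepsilon(d)>0$ with the following property. Suppose that one of these conditions holds:*

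*(a) $b=b_0+b_1$, where $\|b_0\|_*\le\varepsilon$ and $b_1\in L^{q_1}([0,T];L^{p_1}(\mathbb R^d))$ with $d<p_1<\infty$ and $d/p_1+2/q_1=1$;*

*(b) $\|b\|_*<\infty$ and $\|\operatorname{div}b\|_{p_2,\infty}<\infty$ for some $p_2\in(d/2,\infty)$.*

*Then, for every $x\in\mathbb R^d$, equation (1) has a weak solution satisfying (K), and all such solutions have the same law.*

### Previous proofs

Röckner and Zhao obtain existence from a maximum principle proved by De Giorgi iteration, building on [Z, ZZ]. For uniqueness they solve the Kolmogorov equation in second-order Sobolev spaces, by a different method in each case. Case (a) uses $L^q(L^p)$ maximal regularity and the mixed derivative theorem. Case (b) uses De Giorgi's full Hölder theory, a bootstrap with maximal regularity, and Nirenberg's interpolation inequality.

Case (a) has since been extended to larger classes of drifts, with various uniqueness classes. Kinzebulatov and Madou [KM] treat form-bounded drifts. Kinzebulatov [Ki] and Krylov [Kr] treat Morrey drifts. Luo and Zhao [LZ] use energy estimates for the gradient, and prove uniqueness among solutions satisfying a space-time $L^2$ estimate away from the initial time. These results require smallness and do not cover (b).

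For large drifts with a condition on the divergence, there are heat kernel bounds by the methods of Nash and Moser [QX, KS2, FZ]. For time-independent drifts, De Giorgi's method gives uniqueness among limits of smooth approximations [KV]. The theorem asks for more, since it identifies *every* solution satisfying (K). For this statement in case (b), the recent paper [LZ] still refers to [RZ], and I know of no other proof.

### What is new

The contribution is the proof. It distinguishes (a) from (b) only in the preliminary Lemma 1, and it makes the following replacements.

| Step | In [RZ] | Here |
|---|---|---|
| Krylov's estimate | De Giorgi iteration | One differential inequality and a stopping time (Lemmas 2, 3) |
| Hölder continuity | Local maximum principle, intermediate value lemma, oscillation decay | One change of measure and an independent coupling (Lemmas 5, 6) |
| Control of $b\cdot\nabla u$ | Maximal regularity, mixed derivative theorem, Nirenberg's inequality | Duhamel's formula and Cauchy–Schwarz (Lemma 7) |

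We never solve a PDE with singular coefficients, and we need no uniform estimate on second derivatives. The outside inputs are textbook facts: the Sobolev and Hardy inequalities, rearrangement, Itô's formula, Girsanov's theorem for bounded drifts, weak convergence of measures, and the theory of diffusions with smooth bounded drift.

Several ideas are borrowed.

- Treating (a) through form-bounds follows [KM].
- Lemma 2 is Nash's argument [N]. So is the principle that overlap of transition probabilities gives Hölder continuity.
- Lemma 5 is a growth lemma in the sense of Krylov and Safonov [KSa]. Its proof is the standard lower bound by change of measure. It takes the place of Nash's logarithmic estimate, which is used for form-bounded drifts in [KS1]. The link between form-bounds and relative entropy is noted in [KV].
- Lemma 7 uses a Caccioppoli inequality with Gaussian weight, and is in the spirit of gradient potential estimates [M].
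- The compactness argument for existence and the duality argument for uniqueness are standard.

## 2. The drift and its mollifications

In case (b), put $b_0=b$, $b_1=0$ and $p_1=q_1=d+2$. Thus in both cases $b=b_0+b_1$ with $\|b_0\|_*<\infty$ and $b_1$ as in (a). Integrating the distribution function of $b_0$ gives
$$\big\|b_0\mathbf 1_{|b_0|>\lambda}\big\|_{p,\infty}\le C\lambda^{1-d/p}\qquad(1\le p<d,\ \lambda>0). \tag{2}$$
In particular, $\|b_0\|_{p,q}<\infty$ for all $p<d$ and all $q$. Below, $\|\cdot\|_p$ is the norm of $L^p(\mathbb R^d)$.

**Lemma 1.** *There are $\Lambda<\infty$ and $0\le g\in L^1(\mathbb R)$ such that, for almost every $t$ and all $\varphi\in H^1(\mathbb R^d)$,*
$$\int|b(t)|^2\varphi^2\le\Lambda\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2, \tag{3}$$
$$\int\varphi\,b(t)\cdot\nabla\varphi\le\tfrac13\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2. \tag{4}$$

*Proof.* We use two classical inequalities:
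$$\|V\varphi\|_2^2\le C_d\|V\|_{L^{d,\infty}}^2\|\nabla\varphi\|_2^2,$$
$$\|V\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+C_{d,p,\delta}\|V\|_p^{2p/(p-d)}\|\varphi\|_2^2\qquad(d<p<\infty,\ \delta>0).$$
The first [S] follows from Hardy's inequality by symmetric rearrangement. The second follows from Young's inequality and the Hölder–Sobolev bound $\|V\varphi\|_2\le C\|V\|_p\|\varphi\|_2^{1-d/p}\|\nabla\varphi\|_2^{d/p}$.

Both remain true with the norm of $V$ replaced by the essential supremum over $y$ of its norms on $B_1(y)$, provided $\|\nabla\varphi\|_2^2$ is replaced by $\|\nabla\varphi\|_2^2+C_d\|\varphi\|_2^2$. To see this, fix $\zeta\in C_c^\infty(B_1)$ with $\int\zeta^2=1$, apply them to $\zeta(\cdot-y)\varphi$, and integrate in $y$.

Apply the first inequality to $b_0$ and the second to $b_1$. Since $2p_1/(p_1-d)=q_1$, we obtain (3).

In case (a), taking $\varepsilon(d)$ and $\delta$ small gives $\Lambda=1/9$. Then (4) follows, after enlarging $g$, from
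$$\varphi\,b\cdot\nabla\varphi\le\tfrac32|b|^2\varphi^2+\tfrac16|\nabla\varphi|^2.$$

In case (b), the left side of (4) equals $-\frac12\int\varphi^2\operatorname{div}b$ for $\varphi\in C_c^\infty$. Apply the second inequality with $V=|\operatorname{div}b|^{1/2}$ and $p=2p_2>d$. The result extends to $H^1$ by density and (3). ∎

Let $\eta_n\ge0$ be standard mollifiers on $\mathbb R^{1+d}$, and set $a_n=\eta_n*b$. Each $a_n$ is smooth and bounded with all its derivatives, and $a_n\to b$ almost everywhere. Inequalities (3) and (4) are convex in $b$ and invariant under spatial translations. They therefore hold for $a_n$, with $g$ replaced by a time mollification that has the same integral. We still call it $g$.

From now on, $a$ denotes any one of the $a_n$. **Constants may depend on $d,T,b$ and the exponents, but never on $n$, the starting point or the scale.**

Let $P_{s,x}$ be the law of the diffusion with drift $a$ and noise $\sqrt2\,W$, started at $(s,x)$. We use the following classical facts [F, SV].

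- The diffusion is strong Markov.
- Its density after the starting time is smooth, decays rapidly in space together with its derivatives, and solves $\partial_t\rho=\Delta\rho-\operatorname{div}(a\rho)$.
- For $f\in C_c^\infty(\mathbb R^d)$ and $0<S\le T$, the function $u(t,x)=E_{t,x}f(X_S)$ is smooth with bounded derivatives on $[0,S]\times\mathbb R^d$, and
$$\partial_tu+\Delta u+a\cdot\nabla u=0,\qquad u(S)=f. \tag{5}$$

No uniformity in $n$ is assumed in these facts.

## 3. Krylov's estimate and existence

**Lemma 2.** *The density $\rho_\sigma$ of $X_{s+\sigma}$ under $P_{s,x}$ satisfies*
$$\|\rho_\sigma\|_{p'}\le C\sigma^{-d/(2p)}\qquad(\sigma>0,\ p\ge4/3,\ 1/p+1/p'=1).$$

*Proof.* Put $\varphi=\rho_\sigma^2$ and $y(\sigma)=\int\rho_\sigma^4=\|\varphi\|_2^2$. Integration by parts and (4) give
$$y'=-3\|\nabla\varphi\|_2^2+6\int\varphi\,a\cdot\nabla\varphi\le-\|\nabla\varphi\|_2^2+6g(s+\sigma)\,y.$$
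Since $\|\rho_\sigma\|_1=1$, the Hölder and Sobolev inequalities give
$$y^{1+2/(3d)}\le\|\varphi\|_{2d/(d-2)}^2\le C\|\nabla\varphi\|_2^2.$$
Hence $z=y\exp(-6\int_s^{s+\sigma}g)$ satisfies $(z^{-2/(3d)})'\ge c>0$, and so $y\le C\sigma^{-3d/2}$. This is the case $p'=4$. Interpolation with $\|\rho_\sigma\|_1=1$ gives the rest. ∎

**Lemma 3.** *Let $0<h\le T$, $p\in(1,\infty)$, $q\in(1,\infty]$ and $\kappa:=d/p+2/q<2$. For all Borel $f\ge0$,*
$$E_{s,x}\int_s^{s+h}f(t,X_t)\,dt\le Ch^{1-\kappa/2}\|f\|_{p,q}. \tag{6}$$
*Moreover,*
$$E_{s,x}|X_{s+h}-x|\le C\sqrt h. \tag{7}$$

*Proof.* Let $\tau$ be the exit time from $B_1(x)$. Since $p>d/2>4/3$, Lemma 2 and Hölder's inequality give
$$E_{s,x}\int_s^{\tau\wedge(s+h)}f(t,X_t)\,dt\le C\int_0^h\sigma^{-\frac d{2p}}\|f(s+\sigma)\|_{L^p(B_1(x))}\,d\sigma\le Ch^{1-\kappa/2}\|f\|_{p,q}. \tag{8}$$
Next, split the drift:
$$|a|\le h^{-1/2}+\eta_n*\big(|b_0|\mathbf 1_{|b_0|>h^{-1/2}}\big)+\eta_n*|b_1|. \tag{9}$$
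Fix $\bar p\in(d/2,d)$. By (2), the second term has $\|\cdot\|_{\bar p,\infty}$-norm at most $Ch^{d/(2\bar p)-1/2}$. The third has bounded $\|\cdot\|_{p_1,q_1}$-norm. Each of the three terms therefore contributes at most $C\sqrt h$ to the left side of (8). Adding the Brownian part, we get
$$P_{s,x}(\tau\le s+h)\le E_{s,x}|X_{\tau\wedge(s+h)}-x|\le C\sqrt h.$$
This is at most $1/2$ when $h\le h_0$, for a constant $h_0>0$.

Take $h\le h_0$ and $f$ bounded. Let $M<\infty$ be the supremum over $(s,x)\in\mathbb R^{1+d}$ of the left side of (6). By (8) and the strong Markov property at $\tau$,
$$M\le Ch^{1-\kappa/2}\|f\|_{p,q}+\tfrac12M.$$
This proves (6) in that case. The general case follows by monotone convergence and by cutting the time interval into at most $\lceil T/h_0\rceil$ pieces. Applying (6) to the terms of (9) now gives (7). ∎

For a probability measure $\pi$ on $\mathbb R^{1+d}$, write $b^\pi=(\pi*|b|^2)^{1/2}$. Note that $|b|=b^{\delta_0}$, and that $|a_n|\le b^{\eta_n}$ by Jensen's inequality.

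**Lemma 4.** *If a process $X$ satisfies (K) and $1\le k<2$, then $\sup_\pi\|b^\pi\|_{L^k(\mu_X)}<\infty$. The bound depends on $X$ only through the constants in (K).*

*Proof.* Choose $p_0\in(2,d)$ and $q_0\in(2,\infty)$ with $d/p_0+2/q_0<2/k$. For $i=0,1$ we then have $p_i,q_i>2$, and $(p_i/k,q_i/k)$ is admissible. Apply (K) to $(b_i^\pi)^k$, and then Minkowski's inequality for the translation invariant norm $\|\cdot\|_{p_i/2,q_i/2}$. This gives
$$\|b_i^\pi\|_{L^k(\mu_X)}\le C\|b_i^\pi\|_{p_i,q_i}\le C\|b_i\|_{p_i,q_i}.$$
Finally, $b^\pi\le b_0^\pi+b_1^\pi$. ∎

### Proof of existence

Let $X^n$ solve (1) with drift $a_n$. By (6), these processes satisfy (K) with common constants. By Lemma 4,
$$E\int_0^T|a_n(t,X^n_t)|^{3/2}\,dt\le C.$$
By Hölder's inequality, the drift integrals are then bounded in probability in $C^{1/3}([0,T])$. So the laws of $(X^n,W)$ are tight. Pass to a subsequence converging in law to a pair $(X,W)$. Independence of the increments of $W$ from the past of the pair survives in the limit. Hence $W$ is a Brownian motion for the filtration generated by $(X,W)$.

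*The limit satisfies (K).* For lower semicontinuous $f\ge0$, this follows from the portmanteau theorem. Taking indicators of open sets, with $p=q=d+2$, shows that $\mu_X$ is absolutely continuous. For Borel $f\ge0$ of finite norm, Fatou's lemma now gives
$$\int f\,d\mu_X\le\liminf_m\int\eta_m*f\,d\mu_X\le C_{p,q}\|f\|_{p,q}.$$
In particular $\int|b|\,d\mu_X<\infty$, by Lemma 4.

*The limit solves (1).* Let $Y$ be $X$ or any $X^n$, and let $(p_i,q_i)$ be as in the proof of Lemma 4 with $k=1$. By (K),
$$E\Big[1\wedge\int_0^T|a_m-b|(t,Y_t)\,dt\Big]\le P\big(\sup_t|Y_t|\ge R\big)+C\sum_{i=0,1}\big\|\mathbf 1_{B_R}(\eta_m*b_i-b_i)\big\|_{p_i,q_i}.$$
Let $\delta_m$ be the supremum of the left side over $Y$. Letting $m\to\infty$ and then $R\to\infty$ shows that $\delta_m\to0$.

For a vector field $c$, put
$$F_c(X,W)=1\wedge\sup_{t\le T}\Big|X_t-x-\int_0^tc(s,X_s)\,ds-\sqrt2\,W_t\Big|.$$
The functional $F_{a_m}$ is bounded and continuous, and $F_{a_n}(X^n,W)=0$. Therefore
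$$EF_b(X,W)\le\delta_m+\lim_nEF_{a_m}(X^n,W)\le\delta_m+\lim_n(\delta_m+\delta_n)=2\delta_m.$$
Letting $m\to\infty$ gives (1). ∎

## 4. A pointwise gradient bound

Let $\gamma_\sigma(y)=(4\pi\sigma)^{-d/2}e^{-|y|^2/(4\sigma)}$. We measure the size of the drift at time scale $h$ by
$$\beta_h(t,x)=\Big(\frac1h\int_h^{2h}\!\!\int|a(t+\sigma,x+y)|^2\gamma_{2\sigma}(y)\,dy\,d\sigma\Big)^{1/2}.$$
Apply (3) to $\varphi=\sqrt{\gamma_{2\sigma}(\cdot-x)}$, for which $\|\varphi\|_2=1$ and $\|\nabla\varphi\|_2^2=d/(16\sigma)$. This gives
$$h\,\beta_h(t,x)^2\le\int_h^{2h}\Big(\frac{\Lambda d}{16\sigma}+g(t+\sigma)\Big)d\sigma\le C. \tag{10}$$

A uniform comparison with Brownian motion from the starting time is impossible, since the law of the solution can be singular with respect to Wiener measure [FZ]. But (10) makes the cost of such a comparison bounded if we first wait for a time $r^2$ and then compare for a time $r^2$.

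**Lemma 5.** *There is $c\in(0,1)$ with the following property. If $0<r\le\sqrt T$, $|y-x|\le r$, and $D\subset B_r(x)$ is a Borel set with $|D|\ge\frac12|B_r|$, then*
$$P_{s,y}(X_{s+2r^2}\in D)\ge c.$$

*Proof.* Let $\rho$ be the density of $X_{s+r^2}$ under $P_{s,y}$. Lemma 2 and (7) give
$$\int\rho^2\le Cr^{-d},\qquad\int|z-x|\,\rho(z)\,dz\le Cr.$$
By Markov's inequality, for a large constant $K$ the set
$$G=\{z\in B_{Kr}(x):\rho(z)\le Kr^{-d}\}$$
satisfies $\int_G\rho\ge\frac12$. The probability density $\nu=\rho\mathbf 1_G/\int_G\rho$ therefore obeys
$$\nu\le2\rho,\qquad\nu\le C\gamma_{r^2}(\cdot-x).$$

For $r^2\le\sigma\le2r^2$, let $Z_\sigma=Z_{r^2}+\sqrt2(W_\sigma-W_{r^2})$, where $Z_{r^2}$ has density $\nu$ and is independent of $W$. On $B_{(K+1)r}$ the kernel $\gamma_{r^2}$ is at least a constant times $r^{-d}$. Hence
$$P(Z_{2r^2}\in D)\ge c_1>0.$$
The density of $Z_\sigma$ is at most $C\gamma_\sigma(\cdot-x)\le C'\gamma_{2\sigma}(\cdot-x)$. So (10) gives $E\int_{r^2}^{2r^2}|a(s+\sigma,Z_\sigma)|^2d\sigma\le C$. By Itô's isometry, the Girsanov exponent
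$$L=\frac1{\sqrt2}\int_{r^2}^{2r^2}a(s+\sigma,Z_\sigma)\cdot dW_\sigma-\frac14\int_{r^2}^{2r^2}|a(s+\sigma,Z_\sigma)|^2\,d\sigma$$
satisfies $E|L|\le C_1$. The Markov property, the bound $\nu\le2\rho$ and Girsanov's theorem yield
$$2P_{s,y}(X_{s+2r^2}\in D)\ge E\big[e^L;\,Z_{2r^2}\in D\big]\ge e^{-N}\Big(c_1-\frac{C_1}N\Big)$$
for every $N>0$. Take $N=2C_1/c_1$. ∎

Fix $f\in C_c^\infty(\mathbb R^d)$ and $S\in(0,T]$, and let $u(t,x)=E_{t,x}f(X_S)$. Constants written $C_f$ may also depend on $f$.

**Lemma 6.** *There is a constant $\alpha\in(0,1)$ such that*
$$|u(t+\sigma,x+y)-u(t,x)|\le C_f(\sqrt\sigma+|y|)^\alpha\qquad(0\le t\le t+\sigma\le S).$$

*Proof.* Let $[\,\cdot\,]_\alpha$ be the spatial Hölder seminorm, and put $H=\sup_{0\le t\le S}[u(t)]_\alpha$. This is finite because $u$ and $\nabla u$ are bounded.

Fix $t$ and $x\ne y$. Put $r=|x-y|$ and $t'=(t+2r^2)\wedge S$. Let $\xi,\xi'$ be independent, with the laws of $X_{t'}$ under $P_{t,x}$ and $P_{t,y}$ respectively. By the Markov property and (7),
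$$u(t,x)-u(t,y)=E\big[u(t',\xi)-u(t',\xi')\big],\qquad E|\xi-\xi'|\le C_2r.$$
If $t'=S$, this difference is at most $[f]_\alpha(C_2r)^\alpha$.

Otherwise, let $m$ be a median of $u(t',\cdot)$ on $B_r(x)$ with respect to Lebesgue measure. By Lemma 5 and independence, the event
$$A=\{u(t',\xi)\le m\le u(t',\xi')\}$$
has probability at least $c^2$. The integrand is nonpositive on $A$, so Hölder's inequality gives
$$u(t,x)-u(t,y)\le H\,E\big[|\xi-\xi'|^\alpha;A^c\big]\le\theta Hr^\alpha,\qquad\theta=C_2^\alpha(1-c^2)^{1-\alpha}.$$

Choose $\alpha$ so small that $\theta<1$. The two cases give $H\le\max(C_2^\alpha[f]_\alpha,\theta H)$, hence $H\le C_2^\alpha[f]_\alpha$. Finally, by (7) again,
$$|u(t+\sigma,x+y)-u(t,x)|\le H\,E_{t,x}|x+y-X_{t+\sigma}|^\alpha\le C_f(\sqrt\sigma+|y|)^\alpha.\qquad∎$$

**Lemma 7.** *With $h_j=2^{-j}T$, we have on $[0,S]\times\mathbb R^d$*
$$|\nabla u|\le C_f\Big(1+\sum_{j\ge1}h_j^{\alpha/2}\beta_{h_j}\Big). \tag{11}$$

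*Proof.* Fix $(t,x)$ with $t<S$. In the integrals below, $a$ and $\nabla u$ are evaluated at $(t+\sigma,x+y)$. Duhamel's formula for (5) gives
$$|\nabla u(t,x)|\le\|\nabla f\|_\infty+\int_0^{S-t}\!\!\int|\nabla\gamma_\sigma|\,|a|\,|\nabla u|\,dy\,d\sigma. \tag{12}$$
We estimate the contribution of $I=(h,2h]\cap(0,S-t]$, where $h=h_j$.

Put $v(\sigma,y)=u(t+\sigma,x+y)-u(t,x)$. By (5),
$$(\partial_\sigma+\Delta)v^2=2|\nabla u|^2-2v\,a\cdot\nabla u\ge|\nabla u|^2-|a|^2v^2.$$
Since $\partial_\sigma\gamma_\sigma=\Delta\gamma_\sigma$, it follows that
$$\int|\nabla u|^2\gamma_\sigma\,dy\le\frac d{d\sigma}\int v^2\gamma_\sigma\,dy+\int|a|^2v^2\gamma_\sigma\,dy.$$
Lemma 6 gives $v^2\gamma_\sigma\le C_f\sigma^\alpha\gamma_{2\sigma}$. Integrating over $I$ and using (10), we get
$$\int_I\int|\nabla u|^2\gamma_\sigma\le C_fh^\alpha\big(1+h\beta_h(t,x)^2\big)\le C_fh^\alpha.$$
Also $|\nabla\gamma_\sigma|^2/\gamma_\sigma\le C\sigma^{-1}\gamma_{2\sigma}$. By Cauchy–Schwarz,
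$$\int_I\int|\nabla\gamma_\sigma|\,|a|\,|\nabla u|\le\Big(\int_I\int|\nabla u|^2\gamma_\sigma\Big)^{1/2}\Big(\frac Ch\int_I\int|a|^2\gamma_{2\sigma}\Big)^{1/2}\le C_fh^{\alpha/2}\beta_h(t,x).$$
Sum over $j$ in (12). ∎

## 5. Proof of uniqueness

Let $X$ be any weak solution satisfying (K). Its occupation measure $\mu=\mu_X$ is finite and, by (K), absolutely continuous. Write $u_n$ for the solution of (5) with drift $a_n$. Put
$$k=2-\alpha/2,\qquad k'=k/(k-1).$$

**Step 1: $a_n\to b$ in $L^k(\mu)$.** The convergence holds $\mu$-almost everywhere. By Lemma 4, the sequence $a_n-b$ is bounded in $L^l(\mu)$ for any $l\in(k,2)$. Uniform integrability gives the claim.

**Step 2: $\nabla u_n$ is bounded in $L^{k'}(\mu)$ on $[0,S]\times\mathbb R^d$.** The function $\beta_h^2$ is an average of translates of $|a_n|^2$, and $|a_n|^2\le\eta_n*|b|^2$. Hence $\beta_h\le b^\pi$ for some probability measure $\pi$. By Lemma 4, $\int\beta_h^k\,d\mu$ is bounded uniformly in $h$ and $n$. By (10),
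$$\beta_h=\beta_h^{\alpha/2}\beta_h^{k-1}\le Ch^{-\alpha/4}\beta_h^{k-1}.$$
Since $(k-1)k'=k$, we get $\|\beta_h\|_{L^{k'}(\mu)}\le Ch^{-\alpha/4}$, where $C$ now also depends on the constants in (K). The claim follows from (11), because $\sum_jh_j^{\alpha/4}<\infty$.

**Step 3: identification of the law.** For $0\le s<S$, Itô's formula and (5) give
$$f(X_S)-u_n(s,X_s)=\int_s^S\big((b-a_n)\cdot\nabla u_n\big)(t,X_t)\,dt+\sqrt2\int_s^S\nabla u_n(t,X_t)\cdot dW_t.$$
The stochastic integral is a martingale increment, since $\nabla u_n$ is bounded. The first integral tends to zero in $L^1(P)$, by Hölder's inequality and Steps 1 and 2. Thus, for every bounded $\mathcal F_s$-measurable $\Phi$,
$$E[\Phi f(X_S)]=\lim_nE[\Phi\,u_n(s,X_s)]. \tag{13}$$

The functions $u_n$ do not depend on the solution $X$. Given $0=t_0<\dots<t_m\le T$, apply (13) with $s=t_{m-1}$, $S=t_m$, and $\Phi$ a bounded Borel function of $(X_{t_0},\dots,X_{t_{m-1}})$. As $f\in C_c^\infty$ is arbitrary, the law of $(X_{t_0},\dots,X_{t_{m-1}})$ determines the law of $(X_{t_0},\dots,X_{t_m})$.

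Since $X_0=x$, induction shows that all solutions satisfying (K) have the same finite-dimensional distributions, and hence the same law on $C([0,T];\mathbb R^d)$. The theorem is proved. ∎

**Remark.** The smallness in (a) and the divergence condition in (b) were used only to obtain (4). The theorem therefore holds for every $b=b_0+b_1$ that satisfies (4), with $\|b_0\|_*<\infty$ and $b_1$ as in (a). In Lemma 1 the constant $1/3$ can be replaced by $1/6$, after decreasing $\varepsilon(d)$. So the same proof covers the sum of a drift of type (a) and a drift of type (b).
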